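\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\Vir}{\mathrm{Vir}_{q,t}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\e}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\begin{center}
{\Large\bf Deformed Virasoro Algebra $\Vir$ and\\[1mm] Unitary Highest Weight Modules}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The unitary highest weight modules of the deformed Virasoro algebra $\Vir$, $|q|,|t|\neq1$, are classified for $q/t>0$, and for the deformed Lepowsky--Wilson $Z$-algebras $t=-q^{(k+2)/2}$ with $k>0$ or $k<-2$. This is a $q$-analogue of the theorem of Friedan--Qiu--Shenker and Goddard--Kent--Olive. Besides continuous series we find three discrete series. They carry the labels of the unitary minimal series of the Virasoro algebra, of the unitary minimal series of the $N=1$ superconformal algebra, and of the standard $\widehat{\mathfrak{sl}}_2$-modules.
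\end{abstract}

\section{Introduction}

The algebra $\Vir$ is a deformation of the Virasoro algebra with quadratic relations \cite{SKAO,FF}. Its singular vectors are given by Macdonald polynomials \cite{SKAO}, and it appears as a symmetry of the Andrews--Baxter--Forrester models \cite{LP}. Its Kac determinant was conjectured in \cite{SKAO} and proved by Bouwknegt and Pilch \cite{BP}. A coset-type realization was found by Jimbo and Shiraishi \cite{JS}. See \cite{O} for a review.

For the Virasoro algebra, the best known use of the Kac determinant and of the coset construction is the classification of the unitary highest weight modules \cite{FQS,L,GKO}. They form a continuous series $c\geq1$, $h\geq0$ and a discrete series $c=1-6/m(m+1)$, $h=h_{r,s}$. To our knowledge the corresponding problem for $\Vir$ has remained open. It cannot be settled simply by continuity from $q=1$. At a degenerate weight this would require control of the rank of the form for every $q$, and several real regions of parameters do not contain the Virasoro limit at all.

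These other regions are of independent interest. The limit $q,t\to-1$ is related to the $N=1$ superconformal algebra \cite{BBT,IOY}. For $t=-q^{(k+2)/2}$, Hara, Jimbo, Konno, Odake and Shiraishi \cite{HJKOS} showed that $\Vir$ is a deformation of the level-$k$ $Z$-algebra of Lepowsky and Wilson \cite{LW}.

We solve the problem for $|q|,|t|\neq1$ when $q/t>0$, and when $t=-q^{(k+2)/2}$ with $k>0$ or $k<-2$. See Theorem \ref{main}. The Virasoro series survive the deformation, and there are further continuous series with imaginary highest weight. For negative $q,t$ one finds a discrete series with the Neveu--Schwarz and Ramond labels. The deformed $Z$-algebra of level $k>0$ has a unitary highest weight module only if $k$ is an integer, and then it has exactly $k+1$ of them. We do not treat the range $-2<k<0$, non-real $q/t$, or parameters on the unit circle.

The method is to regard a $\Vir$-module as the vacuum space of a Heisenberg algebra, in the manner of \cite{LW}. By \cite{FHSSY} the induced module carries operators of the quantum toroidal $\mathfrak{gl}_1$ algebra, and Miki's automorphism \cite{M,BS} expresses norms as residues of rational functions. The signs of these residues give both the necessary conditions and the existence of the discrete series. The undeformed classification is not used. The eigenbases which occur are those of \cite{FFJMM}; see \cite{AFLT} for the conformal case. Testing unitarity on such an eigenbasis is an idea used for rational Cherednik algebras in \cite{ES}. The determinant argument of section 6 adapts the technique of \cite{FQS,L}.

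The plan of the paper is the following. Section 2 contains the definitions and the main theorem. Section 3 deals with the continuous series. In section 4 we construct the induced modules, and in section 5 we use them to determine the discrete series. In section 6 we show that the remaining anti-involutions give no further modules. The facts on the quantum toroidal algebra are collected in Appendix A.

\section{Deformed Virasoro Algebra $\Vir$}

\subsection{Definition}
For $q,t\in\C^\times$ set $q_1=q$, $q_2=t^{-1}$, $p=q_1q_2$ and $q_3=p^{-1}$. We assume that $|q_1|,|q_2|\neq1$, that $p\neq-1$, and that $q_1,q_2$ are either real or complex conjugate. For real $p$, the last condition just says that the structure constants below are real. We write
\begin{align*}
&\kappa_n=\frac{(1-q_1^n)(1-q_2^n)}{1+p^n},\qquad
f(x)=\sum_{l\geq0}f_lx^l=\exp\Big(\sum_{n>0}\frac{\kappa_n}{n}x^n\Big),\\
&c(x)=\sum_{n>0}c_nx^n=\frac{(1-q_1)(1-q_2)(1+p^{-1})\,x}{(1-px)(1-x/p)},\qquad c_{-n}=-c_n .
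\end{align*}
Then
\begin{equation}\label{ff}
f(x)f(px)=\frac{(1-q_1x)(1-q_2x)}{(1-x)(1-px)},
\end{equation}
and for $|p|<1$
\begin{equation}\label{fprod}
f(x)=\frac1{1-x}\prod_{j\geq0}\frac{(1-p^{2j}q_1x)(1-p^{2j}q_2x)}{(1-p^{2j+1}q_1x)(1-p^{2j+1}q_2x)}.
\end{equation}

\begin{dfn}[\cite{SKAO}]
The algebra $\Vir$ is generated by the coefficients of $T(z)=\sum_{n\in\Z}T_nz^{-n}$ with the relations
\begin{equation}\label{rel}
\sum_{l\geq0}f_l\,(T_{m-l}T_{n+l}-T_{n-l}T_{m+l})=c_m\delta_{m+n,0}.
\end{equation}
\end{dfn}

The relations are unchanged by $q_1\leftrightarrow q_2$ and by $(q_1,q_2)\mapsto(q_1^{-1},q_2^{-1})$. Hence we may assume that we are in one of the following regimes.
\begin{itemize}
\item[(I)] $|q_1|,|q_2|<1$, with $q_1<0<q_2$ if $p<0$.
\item[(II)] $|q_1|<1<|q_2|$ and $p=1$.
\item[(III)] $|q_1|<1<|q_2|$ and $|p|<1$.
\end{itemize}
In (II) and (III) the parameters are real and $\sgn(-\kappa_n)=(\sgn q_2)^n$.

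\subsection{Unitary representations}
Let $M(\la)=\bigoplus_{n\geq0}M(\la)_n$ be the Verma module generated by $v$, where $T_0v=\la v$ and $T_nv=0$ for $n>0$. The vectors $T_{-\mu}v=T_{-\mu_1}T_{-\mu_2}\cdots v$, with $\mu$ a partition of $n$, form a basis of $M(\la)_n$. We denote their number by $P(n)$. In this basis the matrix elements of the $T_m$ are polynomials in $\la$, the $f_l$ and the $c_n$.

Let $\ep,\sigma\in\{\pm1\}$ and suppose $\bar\la=\ep\la$. Then $M(\la)$ has a unique Hermitian form such that
\begin{equation}\label{star}
(v,v)=1,\qquad T_n^*=\ep\sigma^nT_{-n}.
\end{equation}
The quotient by its radical is the irreducible graded module $L(\la)$.

\begin{dfn}
We call $L(\la)$ unitary if this form is positive definite on $L(\la)$ for some choice of $\ep$ and $\sigma$.
\end{dfn}

For $r,s\in\Z$ let $\la_{r,s}$ be either square root of $q_1^rq_2^s+2+q_1^{-r}q_2^{-s}$.

\begin{thm}\label{main}
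\begin{itemize}
\item[(1)] In regime (I), $L(\la)$ is unitary if and only if $0\leq\la^2\leq\la_*^2$, where $\la_*=\la_{1,1}$ for $p>0$ and $\la_*=\la_{2,1}$ for $p<0$.
\item[(2)] In regime (II), $L(\la)$ is unitary if and only if $\la^2\leq0$ or $\la^2\geq4$.
\item[(3)] In regime (III), exclude the case $q_2<0<q_1$. Then $L(\la)$ is unitary if and only if either $q_1,q_2>0$ and $\la^2\leq0$, or
\begin{equation}\label{disc}
q_1^mq_2^{m'}=1,\qquad \la^2=\la_{r,s}^2,\qquad 0<r<m,\quad 0<s<m'
\end{equation}
for integers $m,m',r,s$ of one of the following types:
\[
\begin{array}{lll}
{\rm (V)}& q_1,q_2>0,& m'=m+1,\\
{\rm (S)}& q_1,q_2<0,& m'=m+2,\\
{\rm (Z)}& q_1<0<q_2,& m=2,\ m'\geq3.
\end{array}
\]
\end{itemize}
In (1) one can take $(\ep,\sigma)=(1,\sgn p)$. In (2) and (3) one can take $\sigma=\sgn q_1$, with $\ep=1$ for $\la^2>0$ and $\ep=-1$ otherwise.
\end{thm}

The theorem is the combination of Propositions \ref{regI}, \ref{cont}, \ref{nec}, \ref{suf} and \ref{opp}.

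\medskip
\noindent{\it Remark.}
If $q/t<0$ we may assume $q>0$ and $t=-q^{(k+2)/2}$ with $k\neq0,-2$. Then $k<-2$ belongs to regime (I), and $-2<k<0$ is the case excluded in (3). For $k>0$ the theorem says that $L(\la)$ is unitary exactly when $k\in\Z$ and
\[
\la=\sqrt{-1}\,(q^{j/4}-q^{-j/4}),\qquad j=-k,-k+2,\dots,k .
\]

\subsection{The Kac determinant}
Let $[\alpha_m,\alpha_n]=m\kappa_{|m|}\delta_{m+n,0}$ for $m,n\neq0$, and let $\cF_\alpha=\C[\alpha_{-1},\alpha_{-2},\dots]$. By \cite{SKAO,FF}, $\Vir$ acts on $\cF_\alpha$ with highest weight $\la=u+u^{-1}$ through
\begin{equation}\label{free}
\begin{gathered}
T(z)=u\Lambda^+(z)+u^{-1}\Lambda^-(z),\\
\Lambda^+(z)=\,:\!\exp\Big(-\sum_{n\neq0}\frac{\alpha_n}{n}z^{-n}\Big)\!:\,,\qquad
\Lambda^-(z)=\,:\!\Lambda^+(z/p)^{-1}\!:.
\end{gathered}
\end{equation}
Let $\Delta_n(\la)$ be the Gram determinant of \eqref{star} in the basis $T_{-\mu}v$ of $M(\la)_n$.

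\begin{prop}\label{kac}
There are constants $C_n>0$ such that
\begin{equation}\label{det}
\Delta_n(\la)=C_n\prod_{r,s\geq1,\ rs\leq n}\big(-\ep\sigma^r\kappa_r(\la^2-\la_{r,s}^2)\big)^{P(n-rs)} .
\end{equation}
If $-\sigma^r\kappa_r>0$ for all $r>0$, then for each $n$ the form on $M(\la)_n$ is positive definite for large $|\la|$.
\end{prop}
\begin{proof}
Up to the sign of $C_n$, formula \eqref{det} is \cite[Theorem 3.3]{BP}, multiplied by $\ep\sigma^r$ for each part $r$ of each partition of $n$. The positivity of $C_n$ follows from the last assertion, which we now prove.

Give $\cF_\alpha$ the positive definite form with $\alpha_n^*=-\sigma^n\alpha_{-n}$. Then $(\Lambda_n^+)^*=\sigma^n\Lambda^+_{-n}$. For large $|\la|$ take $u$ large, so that $\bar u=\ep u$. Let $\ell(\mu)$ be the length of $\mu$. By \eqref{free}, the Gram matrix of the $u^{-\ell(\mu)}T_{-\mu}v$ tends to that of the $\Lambda^+_{-\mu}1$. Write $\Lambda^+(z)1=\sum g_nz^n$. Since
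\[
\Lambda^+(z_1)\cdots\Lambda^+(z_\ell)1=\prod_{i<j}f(z_j/z_i)^{-1}\prod_i\Big(\sum_n g_nz_i^n\Big),
\]
the $\Lambda^+_{-\mu}1$ are unitriangular with respect to the basis $g_{\mu_1}g_{\mu_2}\cdots$. So the limit matrix is positive definite.
\end{proof}

\begin{prop}\label{sing}
For $r,s\geq1$, $M(\la_{r,s})$ contains a nonzero singular vector of level $rs$ and weight $\pm\la_{r,-s}$.
\end{prop}
\begin{proof}
The existence of such a vector is a closed condition on the parameters, so we may take $q,t$ generic complex numbers and use the bilinear contravariant form. Its radical in level $rs$ is one-dimensional, and is spanned by a singular vector of some weight $\la'$.

By \cite{SKAO}, the screening charges produce a nonzero singular vector of level $rs$ and weight $\pm\la_{r,-s}$ in a Fock module \eqref{free} with highest weight $\la_{r,s}$. The traces of $T_0$ in level $rs$ of the Verma module and of the Fock module agree, because the modules are isomorphic for generic $u$. Subtracting the trace on $L(\la_{r,s})_{rs}$, which has dimension $P(rs)-1$, we get $\la'=\pm\la_{r,-s}$.
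\end{proof}

We also use the two-point function. Define $G(x)=\sum_{n\geq0}G_nx^n$ by $T_nT_{-n}v=G_nv$. As noted in \cite{BP}, \eqref{rel} gives
\begin{equation}\label{two}
G(x)=f(x)^{-1}\big(\la^2+c(x)\big).
\end{equation}
If the form is positive semidefinite, then $\ep\sigma^nG_n\geq0$ for all $n$.

\section{The Continuous Series}

\begin{prop}\label{regI}
In regime (I) the form \eqref{star} is positive semidefinite if and only if $\ep=1$, $\sigma=\sgn p$ and $0\leq\la^2\leq\la_*^2$.
\end{prop}
\begin{proof}
The $\kappa_n$ are positive and bounded. So the only singularity of \eqref{two} in $|x|<1$ is the simple pole $x=p$, and
\[
\lim_{n\to\infty}p^nG_n=\frac{(1-q_1)(1-q_2)}{(1-p)f(p)}>0 .
\]
Hence $\ep=1$ and $\sigma=\sgn p$ are necessary, and $\la$ must be real.

Assume these signs. The form on $\cF_\alpha$ with $\alpha_n^*=(\sigma/p)^n\alpha_{-n}$ is positive definite, and $(\Lambda^\pm_n)^*=\sigma^n\Lambda^\mp_{-n}$. Thus \eqref{star} holds on $\cF_\alpha$ when $|u|=1$, and the form on $M(\la)$ is semidefinite for $0\leq\la^2\leq4$.

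Since $|q_1^rq_2^s|<1$, the number $\la_{r,s}^2$ is real and nonnegative only if $q_1^rq_2^s>0$. The least such number is $\la_*^2>4$. By \eqref{det} the form is definite for $0\leq\la^2<\la_*^2$, hence semidefinite at $\la_*^2$. Finally, $\la_*^2$ is the only nonnegative zero in $\la^2$ of $\Delta_1$ (if $p>0$) or of $\Delta_2$ (if $p<0$), and it is simple. So that determinant is negative for $\la^2>\la_*^2$.
\end{proof}

\begin{prop}\label{cont}
Let $\sigma=\sgn q_1$.
\begin{itemize}
\item[(i)] In regime (II) the form is positive semidefinite for $\ep=1$, $\la^2\geq4$ and for $\ep=-1$, $\la^2\leq0$. It is not so for $0<\la^2<4$.
\item[(ii)] In regime (III) with $q_1,q_2>0$ it is positive definite for $\ep=-1$, $\la^2\leq0$.
\end{itemize}
\end{prop}
\begin{proof}
In both cases $-\sigma^n\kappa_n>0$ for all $n>0$.

(i) As $p=1$, the positive form with $\alpha_n^*=-\sigma^n\alpha_{-n}$ satisfies $(\Lambda^\pm_n)^*=\sigma^n\Lambda^\pm_{-n}$. So \eqref{star} holds on $\cF_\alpha$ when $\bar u=\ep u$. For $0<\la^2<4=\la_{1,1}^2$ we have $\Delta_1<0$.

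(ii) All the $\la_{r,s}^2$ are positive, so the form is nondegenerate on the whole imaginary axis. Now apply Proposition \ref{kac}.
\end{proof}

\section{The Induced Modules}
Throughout sections 4 and 5 we are in regime (III) and $\sigma=\sgn q_1$.

\subsection{The Heisenberg algebra}
Let $[a_m,a_n]=mp^{|m|}\kappa_{|m|}\delta_{m+n,0}$ for $m,n\neq0$, and let $\cF_a=\C[a_{-1},a_{-2},\dots]$. Our choice of $\sigma$ gives $-\sigma^np^n\kappa_n>0$. So the form on $\cF_a$ with $a_n^*=-\sigma^na_{-n}$ is positive definite. Consider
\[
\cV=L(\la)\otimes\cF_a=\bigoplus_{n\geq0}\cV_n
\]
with the product form. This form is nondegenerate, and it is positive definite if and only if the form on $L(\la)$ is. We set
\begin{align*}
&Y^\pm(z)=\exp\Big(\mp\sum_{n>0}\frac{a_{\pm n}}{n}z^{\mp n}\Big),\qquad X(z)=\sum_n X_nz^{-n}=Y^-(z)T(z)Y^+(z),\\
&W(z)=\sum_n W_nz^{-n}=Y^-(z)Y^-(pz)Y^+(z)Y^+(pz).
\end{align*}
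Then $X_n^*=\ep\sigma^nX_{-n}$ and $[a_{\pm1},X_n]=p\kappa_1X_{n\pm1}$. Write $f(x)f(px)=\sum_l R_lx^l$. From \eqref{rel} and $Y^+(z)Y^-(w)=f(pw/z)^{-1}Y^-(w)Y^+(z)$ we obtain
\begin{equation}\label{XX}
\sum_{l\geq0}R_l(X_{m-l}X_{n+l}-X_{n-l}X_{m+l})=\frac{(1-q_1)(1-q_2)}{p-1}(p^m-p^n)W_{m+n}.
\end{equation}

\subsection{The operators $E_k$, $F_k$ and $\Psi(z)$}
\begin{dfn}
Let $E_0$ be the positive multiple of $a_{-1}$ with $[E_0^*,E_0]=1$. For $k\geq0$ we define
\begin{align*}
&D=\frac{\la-X_0}{(1-q_1)(1-q_2)},\qquad E_k=(\ad D)^kE_0,\qquad F_k=(-\ad D)^kE_0^*,\\
&\Psi_k=[F_0,E_k],\qquad \Psi(z)=1+(1-q_3^2)\sum_{k\geq1}\Psi_kz^{-k}.
\end{align*}
A nonzero homogeneous eigenvector $w$ of $D$ with $\Psi(z)w=\Phi(z)w$ is called a weight vector of weight $\Phi$.
\end{dfn}

We have $D^*=\ep D$ and $E_k^*=\ep^kF_k$. For a polynomial $\pi=\sum\pi_kx^k$ put $E[\pi]=\sum\pi_kE_k$. If $Dw=\vartheta w$, then $E[\pi]w=\pi(D-\vartheta)E_0w$. We use the rational functions
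\[
B_\chi(z)=\frac{z-q_3\chi}{z-\chi},\qquad
A_\chi(z)=\prod_{i=1}^3\frac{z-q_i^{-1}\chi}{z-q_i\chi}=\frac{B_{q_1\chi}(z)B_{q_2\chi}(z)}{B_\chi(z)B_{p\chi}(z)},
\]
which for $\chi\neq0$ satisfy
\begin{equation}\label{AA}
A_\chi(0)=A_\chi(\infty)=1,\qquad A_\chi(\chi)=-1,\qquad A_\chi(\chi')A_{\chi'}(\chi)=1 .
\end{equation}

\begin{prop}\label{tor}
Write $\la=u+u^{-1}$.
\begin{itemize}
\item[(i)] $[F_l,E_k]=\Psi_{k+l}$ for all $k,l\geq0$.
\item[(ii)] Let $w$ be a weight vector of weight $\Phi$ with $Dw=\vartheta w$. If $w'=E[\pi]w\neq0$ and $Dw'=(\vartheta+\chi)w'$, then $w'$ is a weight vector of weight $\Phi A_\chi$.
\item[(iii)] $(D-u)(D-u^{-1})=0$ on $\cV_1$, and $v$ has weight $B_uB_{u^{-1}}$.
\end{itemize}
\end{prop}
\begin{proof}
Relation (i) and the relation
\begin{equation}\label{PsiE}
\Psi(z)\,E\Big[\pi(x)\prod_{i=1}^3(z-q_ix)\Big]=E\Big[\pi(x)\prod_{i=1}^3(z-q_i^{-1}x)\Big]\Psi(z)
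\end{equation}
are proved in Appendix A. Applying \eqref{PsiE} to $w$ gives (ii).

For (iii), \eqref{rel} yields $T_0T_{-1}v=(1-\kappa_1)\la T_{-1}v$ and $G_1=\kappa_1(\la_{1,1}^2-\la^2)$. Hence
\[
Da_{-1}v=\frac{p\,(\la a_{-1}v+T_{-1}v)}{1+p},\qquad
DT_{-1}v=\frac{(\la^2-\la_{1,1}^2)a_{-1}v+\la T_{-1}v}{1+p}.
\]
This matrix has trace $\la$ and determinant $1$. So $\Psi_kv=F_0D^kE_0v=\psi_kv$ with $\psi_0=1$, $\psi_1=\la/(1+q_3)$ and $\psi_{k+2}=\la\psi_{k+1}-\psi_k$. Summing the series gives the weight of $v$.
\end{proof}

The irreducibility of the vacuum space $L(\la)$ passes to $\cV$ in the following form.

\begin{prop}\label{span}
$\cV_n=\sum_{k\geq0}E_k\cV_{n-1}$ for $n>0$.
\end{prop}
\begin{proof}
The orthogonal complement of the right hand side is the joint kernel $K\subset\cV_n$ of the $F_k$. We must show $K=0$.

The space $K$ is stable under $D$, hence under $X_0$, and $a_1K=0$. From $[a_1,X_m]=p\kappa_1X_{m+1}$ we get $X_mK=0$ for all $m>0$. Then \eqref{XX} with $n=0$ gives $W_mK=0$ for all $m>0$.

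Let $w\in K$. Since $Y^-(z)$ is an invertible power series, $Y^+(z)Y^+(pz)w$ contains no negative power of $z$. So it equals $w$. As $1+p^{-m}\neq0$, this means $a_mw=0$ for all $m>0$, that is, $w\in L(\la)_n\otimes1$. Now $T(z)w=Y^-(z)^{-1}X(z)w$ contains no negative power of $z$. Thus $w$ lies in the radical of $L(\la)$, and $w=0$.
\end{proof}

If $\cV$ is positive definite, then $D^*=\ep D$ and Proposition \ref{tor} (iii) imply $\bar u=\ep u$. The same holds for the weights \eqref{disc} with $\ep=\sgn(q_1^rq_2^s)$. From now on we assume $\bar u=\ep u$ and replace $D$ by $D/u$. Propositions \ref{tor} (i), (ii) and \ref{span} remain valid, and
\[
D^*=D,\qquad E_k^*=F_k,\qquad \Psi_k^*=\Psi_k .
\]
The weight of $v$ becomes
\[
\Phi_0=B_1B_U,\qquad U=u^{-2}\in\R^\times,\qquad \la^2=U+2+U^{-1}.
\]
The other choice of $u$ replaces $U$ by $U^{-1}$. For a simple pole $\chi\neq0$ of a rational function $\Phi$ we put
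\[
\rho_\Phi(\chi)=\frac{1}{1-q_3^2}\lim_{z\to\chi}(1-\chi/z)\Phi(z).
\]
Note that $1-q_3^2<0$.

\section{The Discrete Series}

\subsection{Necessary conditions}
In this subsection we assume that $\cV$ is positive definite. We say that $\Phi=\Phi_0A_{\chi_1}\cdots A_{\chi_n}$ \emph{occurs} if it is the weight of a weight vector in $\cV_n$.

\begin{prop}\label{rule}
Suppose that $\Phi=\Phi_0A_{\chi_1}\cdots A_{\chi_n}$ occurs, and let $\chi\neq0$ be a pole of $\Phi$.
\begin{itemize}
\item[(a)] The pole is simple.
\item[(b)] If $\rho_\Phi(\chi)>0$, then $\Phi A_\chi$ occurs.
\item[(c)] If $\rho_\Phi(\chi)<0$, then $\chi\in\{\chi_1,\dots,\chi_n\}$.
\end{itemize}
\end{prop}
\begin{proof}
The self-adjoint operator $D$ is diagonalizable. Let $E^\chi$ be the component of $E_0$ which raises its eigenvalue by $\chi$, so that $E_k=\sum_\chi\chi^kE^\chi$. Let $w$ be a unit vector of weight $\Phi$. Computing $(w,[F_0,E_k]w)$ we get
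\[
\Phi(z)=1+(1-q_3^2)\sum_\chi\big(\|E^\chi w\|^2-\|(E^\chi)^*w\|^2\big)\frac{\chi}{z-\chi}.
\]
This proves (a), and it shows $\rho_\Phi(\chi)=\|E^\chi w\|^2-\|(E^\chi)^*w\|^2$. Now (b) follows from Proposition \ref{tor} (ii).

In case (c) we have $(E^\chi)^*w\neq0$. By Propositions \ref{span} and \ref{tor} (ii), $\cV_{n-1}$ is spanned by weight vectors $w'$ with weights of the form $\Phi_0A_{\chi'_1}\cdots A_{\chi'_{n-1}}$. One of them has $(E^\chi w',w)\neq0$. Vectors of different weights are orthogonal, so $A_\chi\prod A_{\chi_i'}=\prod A_{\chi_i}$. But
\[
\log A_\chi(z)=-\sum_{j>0}(1-q_1^j)(1-q_2^j)(1-q_3^j)\frac{\chi^j}{jz^j},
\]
and no $q_i$ is a root of unity. Hence $\chi,\chi'_1,\dots,\chi'_{n-1}$ and $\chi_1,\dots,\chi_n$ have the same power sums.
\end{proof}

Give the box in row $i$ and column $j$ of a Young diagram $\mu$ the content $q_1^{i-1}q_2^{j-1}$. Identifying boxes with their contents, we get by telescoping
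\begin{equation}\label{phimu}
\phi_\mu:=B_1\prod_{\chi\in\mu}A_\chi=\prod_{\chi\ {\rm addable}}B_\chi\prod_{\chi\ {\rm removable}}B_{p\chi}^{-1}.
\end{equation}

\begin{prop}\label{nec}
Exclude the case $q_2<0<q_1$. Then either $q_1,q_2>0$ and $U<0$, or \eqref{disc} holds with one of the types (V), (S), (Z).
\end{prop}
\begin{proof}
\emph{The case $q_1<0<q_2$.} For a single row $\mu=(j)$, $j\geq0$, formula \eqref{phimu} gives
\[
\lim_{z\to q_2^j}(1-q_2^j/z)\phi_{(j)}(z)=\frac{(1-q_3)(1-q_1)(1-q_2^{-j-1})}{(1-q_2^{-1})(1-q_1q_2^{-j})}>0 .
\]
By (b) we can lengthen the row in $\phi_{(j)}B_U$ as long as $B_U(q_2^j)$ is a negative number. Since $B_U(\infty)=1$, there is a least $j$ for which this fails. Then $B_U(q_2^j)$ is finite by (a) and not positive by (c), so it is zero. Thus $U=q_1q_2^s$ with $s=j+1$. In the same way $U^{-1}=q_1q_2^{s'}$ with $s'\geq1$. Hence $q_1^2q_2^{s+s'}=1$, and $s+s'>2$ because $|p|<1$. This is type (Z).

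\smallskip
\emph{The case $p>0$.} For real $z$, $B_\chi(z)$ is negative strictly between $\chi$ and $q_3\chi$, and positive outside this closed segment. Let $\chi_1,\dots,\chi_{n+1}$ and $\chi'_1,\dots,\chi_n'$ be the addable and the removable contents of $\mu$, from top to bottom. The three numbers $q_3\chi_{i+1}$, $p\chi_i'$, $\chi_i'$ have absolute values strictly between $|\chi_{i+1}|$ and $|\chi_i|$. By \eqref{phimu} this has two consequences.
\begin{itemize}
\item[(F1)] Each $\chi_i$ is a simple pole of $\phi_\mu$, and $\rho_{\phi_\mu}(\chi_i)>0$.
\item[(F2)] For real $z$, $\phi_\mu(z)>0$ if $|z|<|\chi_{n+1}|$, and $(\phi_\mu/B_{\chi_1})(z)>0$ if $|z|\geq|\chi_1|$.
\end{itemize}
Call $d\in\Z$ admissible if $(\sgn q_2)^d=\sgn U$. If there is no such $d$, then $q_1,q_2>0$ and $U<0$. Otherwise the admissible $d$ form an arithmetic progression of step $e$, where $e=1$ for $q_2>0$ and $e=2$ for $q_2<0$. Write $|q_2|=p^{-\ell}$ with $\ell>0$ and $|U|=p^{\theta_0}$, and set
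\[
\theta(d)=(\theta_1(d),\theta_2(d))=(\theta_0+\ell d,\ \theta_0+(\ell+1)d).
\]
For $i,j\in\Z$ and $d=j-i$ we have
\begin{equation}\label{theta}
Uq_1^{-i}q_2^{-j}=p^{\theta_1(d)-i}\quad\text{if $d$ is admissible,}
\end{equation}
and the left hand side is negative otherwise. Passing to $U^{-1}$ replaces $\theta(d)$ by $-\theta(-d)$. Inequalities between points of $\R^2$ are meant componentwise.

\smallskip
\emph{Step 1. If $d_+$ is the least admissible $d$ with $\theta(d)\geq0$, then $\theta(d_+)\in\Z_{>0}^2$.}

Call a box $(i,j)$ with content $\chi$ critical if $B_U(\chi)$ is not a positive number. By \eqref{theta} this means that $d=j-i$ is admissible and $\theta(d)\leq(i,j)\leq\theta(d)+(1,1)$. In particular $d\geq d_+$. Moreover $B_U(\chi)=0$ only if $(i,j)=\theta(d)$.

Suppose $\theta(d_+)\notin\Z_{>0}^2$. Then $(i,j)=\lfloor\theta(d_+)\rfloor+(1,1)$ is the only critical box on the diagonal $d_+$. Both coordinates of $\theta$ increase strictly, so all other critical boxes are $\geq(i,j)$. Let $\mu$ be the $i\times j$ rectangle without its last box. By (F1) and (b), $\phi_\mu B_U$ occurs. At the content $\chi$ of $(i,j)$ the function $B_U$ is infinite or negative, so $\chi$ is not a content of $\mu$. This contradicts (a) or (c).

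\smallskip
\emph{Step 2. For admissible $d$, either $\theta(d)\geq0$ or $\theta(d)\leq0$.}

Otherwise, passing to $U^{-1}$ if necessary, we have $\theta_1(d)>0>\theta_2(d)$. Put $(i,-j)=\lfloor\theta(d)\rfloor$, $\chi=q_1^i$ and $\chi'=Uq_2^j$. Then $i\geq0$, $j\geq1$, and $p<\chi'/\chi\leq1$ by \eqref{theta}.

The contents of the column $(1^i)$ have absolute value at least $|\chi/q_1|>|q_3U|$. So $B_U$ is positive there, and $\phi_{(1^i)}B_U$ occurs. The numbers $U,Uq_2,\dots,Uq_2^{j-1}$ have absolute value less than $|\chi|$. So by (F1), (F2) and (b), the weight $\phi_{(1^i)}(z)\phi_{(j)}(z/U)$ occurs.

Near $z=\chi$ its second factor is $B_{\chi'}$ times a positive function, by (F2). So it is infinite or negative at $\chi$. None of the $i+j$ contents used has absolute value $|\chi|$. Again this contradicts (a) or (c).

\smallskip
By Step 1, $\theta(d_+)=(r,s)\in\Z_{>0}^2$. By Step 2, $d_+-e$ is the greatest admissible $d$ with $\theta(d)\leq0$. So Step 1 for $U^{-1}$ gives $-\theta(d_+-e)=(r',s')\in\Z^2_{>0}$. Now \eqref{theta} shows $U=q_1^rq_2^s$ and $U^{-1}=q_1^{r'}q_2^{s'}$. Thus \eqref{disc} holds with $m=r+r'$ and $m'=s+s'=m+e$.
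\end{proof}

\subsection{Height functions}
We now assume \eqref{disc}, of type (V), (S) or (Z), and take $U=q_1^rq_2^s$. We no longer assume that $\cV$ is definite. For $x\in\Z^3$ write $q^x=q_1^{x_1}q_2^{x_2}q_3^{x_3}$, and let $\Gamma\subset\R^\times$ be the group of these numbers. Let $\e_1,\e_2,\e_3$ be the standard basis, $\one=(1,1,1)$ and $\omega=(m-2,m'-2,-2)$. The three types share two properties.
\begin{itemize}
\item[(G1)] $q^x=1$ if and only if $x\in\Z\one\oplus\Z\omega$.
\item[(G2)] $\Gamma\cap\R_{>0}$ is generated by $q_{l_0}>1$, where $l_0=3$ for (V), (S) and $l_0=2$ for (Z).
\end{itemize}
Indeed, $|q_1^iq_2^j|=1$ exactly when $(i,j)$ is proportional to $(m,m')$. Now $\gcd(m,m')\leq2$, and when it equals $2$ one has $q_1^{m/2}q_2^{m'/2}=-1$. This gives (G1). Property (G2) follows from $q_2=p^{-m}$, $q_2^2=p^{-m}$ and $q_1^2=q_2^{-m'}$, respectively.

\begin{dfn}
A height function is a map $H:\Z^3\to\Z$, nonincreasing in each variable, such that $H(x+\one)=H(x)-1$ and $H(x+\omega)=H(x)$. For $\chi\in\Gamma$ let $\delta_\chi$ be the indicator function of $\{x\mid q^x=\chi\}$. We call $\chi$ addable (resp.\ removable) for $H$ if $H+\delta_\chi$ (resp.\ $H-\delta_\chi$) is a height function.
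\end{dfn}

Thus $q^x$ is addable if and only if $H(x-\e_i)=H(x)+1$ for all $i$. It is removable if and only if $H(x+\e_i)=H(x)-1$ for all $i$. The maximum and the minimum of two height functions are height functions.

Define points $y^n\in\Z^3$, $n\in\Z$, by $y^{2j}=j\omega$ and $y^{2j+1}=j\omega+(r-1,s-1,-1)$. Then $y_3^n=-n$, while $y_1^n$ and $y_2^n$ are nondecreasing in $n$. Hence the set
\[
S=\bigcup_{n\in\Z}\big(y^n+\Z_{\geq0}\e_1+\Z_{\geq0}\e_2\big)
\]
is stable under adding $\e_1,\e_2,\e_3$ and $\pm\omega$. So $H_0(x)=\min\{j\in\Z\mid x+j\one\in S\}$ is a height function.

Put $\cH_0=\{H_0\}$, and let $\cH_{n+1}$ consist of the $H+\delta_\chi$ with $H\in\cH_n$ and $\chi$ addable. For $H=H_0+\delta_{\chi_1}+\dots+\delta_{\chi_n}\in\cH_n$ set $\Phi_H=\Phi_0A_{\chi_1}\cdots A_{\chi_n}$ and $\rho_H=\rho_{\Phi_H}$.

\begin{prop}\label{height}
Let $H\in\cH_n$.
\begin{itemize}
\item[(i)] The poles of $\Phi_H$ are simple, and they are exactly the addable and the removable elements.
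\item[(ii)] If $\chi$ is addable, then $\rho_H(\chi)>0$.
\item[(iii)] If $\chi$ is removable, then $n\geq1$ and $H-\delta_\chi\in\cH_{n-1}$.
\end{itemize}
\end{prop}
\begin{proof}
For $\{i,j,l\}=\{1,2,3\}$ put
\begin{align*}
\nu_l(x)&=H(x-\e_i)+H(x-\e_j)-H(x)-H(x-\e_i-\e_j),\\
o(x)&=2-\sum_{i=1}^3\big(H(x-\e_i)-H(x+\e_i)\big).
\end{align*}
By (G1) these are functions of $\chi=q^x\in\Gamma$. From $H(x+\one)=H(x)-1$ we get
\begin{equation}\label{onu}
o(\chi)=\nu_l(q_l^{-1}\chi)-\nu_l(\chi)\qquad(l=1,2,3).
\end{equation}
By monotonicity and $H(x-\e_i-\e_j)=H(x+\e_l)+1$, we also have $\nu_l=1$ at addable elements and $\nu_l=0$ at removable elements.

Consider first $H=H_0$. Then $\nu_l(x)$ is the sum, over the line $x+\Z\one$, of the mixed difference of the indicator function of $S$ in the directions $i,j$. If all sections $x_l={\rm const}$ of $S$ are quadrants, this is the number of their corners on that line. For $l=3$ the corners are the $y^n$, so $\nu_3=\delta_1+\delta_U$. By \eqref{onu}, $o$ is therefore the divisor of $\Phi_0$.

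In type (Z) we have $y_1^n=0$, and $y_2^n\to\pm\infty$ as $n\to\pm\infty$. So the sections $x_2={\rm const}$ are also quadrants, with finitely many corners modulo $\omega$. Thus in all types $\nu_{l_0}$ has finite support in $\Gamma$, for $H_0$ and hence for every $H\in\cH_n$.

Adding $\delta_\chi$ to $H$ adds the divisor of $A_\chi$ to $o$. Therefore
\begin{equation}\label{PhiH}
\Phi_H(z)=\prod_{\gamma\in\Gamma}(1-\gamma/z)^{o(\gamma)}.
\end{equation}

(i) The number $2-o(x)$ is the sum of the six numbers $H(x-\e_i)-H(x)$ and $H(x)-H(x+\e_j)$, each of which is $0$ or $1$. For $i\neq j$ these two cannot both be $1$, since $x+\e_j\leq x-\e_i+\one$. So the sum is at most $3$, with equality exactly when $q^x$ is addable or removable.

(ii) By \eqref{PhiH}, (G2) and \eqref{onu}, the sign of $\lim_{z\to\chi}(1-\chi/z)\Phi_H(z)$ is $-1$ to the power
\[
\sum_{j\geq1}o(q_{l_0}^j\chi)=\nu_{l_0}(\chi)=1 .
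\]

(iii) A removable element for $H_0$ would be a pole of $\Phi_0$ with $\nu_3=0$, and there is none. Let $H=K+\delta_{\chi'}$ with $K\in\cH_{n-1}$, and suppose $\chi'\neq\chi$. Then $K-\delta_\chi=\min(K,H-\delta_\chi)$ is a height function. By induction it lies in $\cH_{n-2}$, and so $H-\delta_\chi\in\cH_{n-1}$.
\end{proof}

\subsection{Positivity}
\begin{prop}\label{suf}
For the weights \eqref{disc} of types (V), (S), (Z), each $\cV_n$ has an orthonormal basis of weight vectors $v_H$, $H\in\cH_n$, of weights $\Phi_H$, such that
\begin{equation}\label{Eact}
E_kv_H=\sum_{\chi\ {\rm addable}}\chi^k\rho_H(\chi)^{1/2}\,v_{H+\delta_\chi}.
\end{equation}
In particular $L(\la)$ is unitary.
\end{prop}
\begin{proof}
Start with $v_{H_0}=v$. Suppose that the bases are constructed up to level $n$, with \eqref{Eact} valid below level $n$. Let $H,H'\in\cH_n$. By adjointness and Proposition \ref{height} (iii),
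\[
F_kv_H=\sum_{\chi\ {\rm removable}}\chi^k\rho_{H-\delta_\chi}(\chi)^{1/2}\,v_{H-\delta_\chi}.
\]
Partial fractions give $\Psi_kv_H=\sum_\chi\rho_H(\chi)\chi^kv_H$, summed over the poles of $\Phi_H$. This holds also for $k=0$, because $\Phi_H(0)=q_3^2$. By Proposition \ref{tor} (i),
\begin{equation}\label{gram}
(E_lv_{H'},E_kv_H)=(v_{H'},\Psi_{k+l}v_H)+(F_kv_{H'},F_lv_H).
\end{equation}

Let $H=H'$. For removable $\chi$ we have $\rho_H(\chi)=-\rho_{H-\delta_\chi}(\chi)$ by \eqref{AA}. So these terms cancel, and \eqref{gram} equals $\sum_{\chi\ {\rm addable}}\rho_H(\chi)\chi^{k+l}$.

Let $H\neq H'$. Then \eqref{gram} vanishes unless $H+\delta_\chi=H'+\delta_{\chi'}$ for some $\chi\neq\chi'$. In that case this function is $\max(H,H')\in\cH_{n+1}$, and $K=\min(H,H')$ lies in $\cH_{n-1}$. We have $\rho_H(\chi)=\rho_K(\chi)A_{\chi'}(\chi)$ and $\rho_{H'}(\chi')=\rho_K(\chi')A_\chi(\chi')$, and all four residues are positive. So by \eqref{AA} the value of \eqref{gram} is
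\[
\chi^k\chi'^l\big(\rho_K(\chi)\rho_K(\chi')\big)^{1/2}=\chi^k\chi'^l\big(\rho_H(\chi)\rho_{H'}(\chi')\big)^{1/2}.
\]

Thus the vectors $E_kv_H$ have the same Gram matrix as the right hand sides of \eqref{Eact}, read in an abstract space with an orthonormal basis indexed by $\cH_{n+1}$. The first family spans $\cV_{n+1}$ by Proposition \ref{span}. The second spans the abstract space by Lagrange interpolation. Both forms are nondegenerate, so matching the two families defines an isometry. This gives the basis of $\cV_{n+1}$ and \eqref{Eact}.

Finally, $v_{H+\delta_\chi}=E[\pi]v_H$ for a polynomial $\pi$ with $E[(x-\chi)\pi]v_H=0$. By Proposition \ref{tor} (ii) it is a weight vector of weight $\Phi_HA_\chi$.
\end{proof}

\section{The Opposite Anti-involutions}
It remains to treat $\sigma=-\sgn q_1$ in regimes (II) and (III). The form on $\cF_a$ is now indefinite, so we work with $M(\la)$ itself. Here $\sgn(-\sigma^r\kappa_r)=(-\sgn p)^r$, and \eqref{det} reads
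\begin{equation}\label{eta}
\sgn\Delta_n(\la)=\prod_{j=1}^n\eta_j(\la)^{P(n-j)},\qquad
\eta_j(\la)=\prod_{rs=j}(-\sgn p)^r\sgn\big(\ep(\la^2-\la_{r,s}^2)\big).
\end{equation}
We call $rs$ the level of the pair $(r,s)\in\Z_{>0}^2$. The pair is called \emph{null} if $\la^2=\la_{r,s}^2$.

\subsection{A sign rule}
\begin{prop}\label{sign}
Suppose that the form on $M(\la)$ is positive semidefinite and $\la\neq0$. Let $(r_i,s_i)$ be the null pairs of level at most $n$, and put $n_i=r_is_i$ and $\la_i=\la_{r_i,-s_i}$. Assume that the $n_i$ are distinct and less than $n$, and that $\eta_j(\la_i)\neq0$ for $j\leq n-n_i$. Then
\[
\eta_n(\la)=\prod_i\eta_{n-n_i}(\la_i).
\]
\end{prop}
\begin{proof}
All statements refer to levels $j\leq n$. Note that $\ep\la_i^2>0$. With a suitable choice of the signs of the $\la_i$, Proposition \ref{sing} gives a module map from $\bigoplus_iM(\la_i)$ to the radical $J$ of $M(\la)$. A vector of least level in its kernel would be singular. By our assumptions it would be a multiple of one of the highest weight vectors, which is impossible. So the map is injective, and $\dim J_j\geq\sum_iP(j-n_i)$.

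Replace $\la$ by $(1+y)\la$ with $y$ real, keeping the monomial basis. The derivative of the form at $y=0$ restricts to a contravariant Hermitian form $(\,,)'$ on $J$. Since $L(\la)$ is positive definite,
\[
\Delta_j((1+y)\la)=C\det\big((\,,)'|_{J_j}\big)\,y^{\dim J_j}+O(y^{\dim J_j+1})
\]
with $C>0$. By \eqref{det} the order of vanishing is $\sum_iP(j-n_i)$. Hence $J=\bigoplus_iM(\la_i)$, and $(\,,)'$ is nondegenerate. The summands are orthogonal, because their generators are singular vectors of different levels. On $M(\la_i)$ the form is a nonzero real multiple $k_i$ of \eqref{star}. For small $y>0$ we obtain
\[
\sgn\Delta_j((1+y)\la)=\prod_{i:\,n_i\leq j}(\sgn k_i)^{P(j-n_i)}\sgn\Delta_{j-n_i}(\la_i).
\]
Expand both sides by \eqref{eta}. Since $P(0)=1$, a sequence of signs has a unique expansion of the shape \eqref{eta}. Comparing the $n$-th factors gives the assertion.
\end{proof}

\subsection{End of the classification}
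\begin{prop}\label{opp}
In regime (II) or (III), exclude the case $q_2<0<q_1$. If the form is positive semidefinite for $\sigma=-\sgn q_1$, then we are in regime (III), and \eqref{disc} holds with type (V), (S) or (Z).
\end{prop}
\begin{proof}
\emph{The case $q_1,q_2>0$.} The series $\ep G(-x)$ has nonnegative coefficients. It continues analytically along the whole positive axis. For $p<1$ this follows from \eqref{fprod}, and for $p=1$ from \eqref{ff}. By Pringsheim's theorem $G$ is entire.

By \eqref{ff} and \eqref{two}, $G(x)G(px)$ is a nonzero rational function which is bounded at infinity. So it is a nonzero constant, and $G$ is constant because $1+p^n\neq0$. Thus $T_{-n}v=0$ in $L(\la)$ for all $n>0$. It follows that $\la^2=\la_{1,1}^2$ and that $\Delta_2$ has a multiple zero there. Hence $q_1q_2^2$ or $q_1^2q_2$ equals $p^{\pm1}$. The only possibility is $q_1^2q_2^3=1$, which is of type (V).

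\smallskip
For the other two cases put $\beta=-\log|q_1|/\log|q_2|\geq1$. Call $(r,s)$ \emph{relevant} if $\sgn(q_1^rq_2^s)=\ep$. For $\la\neq0$ define $b=b(\la)\geq0$ by $\la^2=2+\ep(|q_2|^b+|q_2|^{-b})$, with the convention $b=-1$ if $0<\la^2<4$. Then
\[
\sgn\big(\ep(\la^2-\la_{r,s}^2)\big)=
\begin{cases}\sgn(b-|r\beta-s|)&\text{if $(r,s)$ is relevant},\\ 1&\text{otherwise}.\end{cases}
\]
For a null pair we have $b(\la_{r,-s})=r\beta+s$.

\smallskip
\emph{The case $q_1,q_2<0$.} From $\Delta_1\geq0$ we get $\ep=1$ and $0\leq\la^2\leq\la_{1,1}^2$. Here $\la_{1,2}^2\leq0$ and $\la_{2,1}^2<0$. So if $\la^2<\la_{1,1}^2$, then $\Delta_2\geq0$ forces $\la=\la_{1,2}=0$, and $q_1q_2^2=-1$. This is type (S) with $m=2$. The same type is obtained if $\la^2=\la_{1,1}^2$ and $\beta=2$.

Let $\la^2=\la_{1,1}^2$ and $\beta\neq2$, and put $\la'=\la_{1,-1}$. Then $b=\beta-1$ and $b(\la')=\beta+1$, so
\[
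\eta_1(\la')=\eta_2(\la')=-1,\qquad \eta_2(\la)=-1,\qquad\eta_3(\la)=\sgn(2-\beta).
\]
Proposition \ref{sign} with $n=3$ gives $\beta>2$. But then $\eta_4(\la)=1$ and $\eta_3(\la')=-1$, which contradicts it for $n=4$.

\smallskip
\emph{The case $q_1<0<q_2$.} Here $\beta>1$. If $\la=0$, then $\Delta_1\geq0$ gives $\ep=1$, and $\Delta_2\geq0$ gives $\la_{1,2}=0$. This is type (Z) with $m'=4$.

Let $\la\neq0$. A pair is relevant when $(-1)^r=\ep$. Call it \emph{high} if in addition $|r\beta-s|>b$. If no pair of level $n$ is null, then $\eta_n(\la)$ is $-1$ to the number of high pairs of level $n$. For every null pair,
\begin{equation}\label{low}
\eta_1(\la_{r,-s})=\eta_2(\la_{r,-s})=1,\qquad\text{and}\quad\eta_3(\la_{r,-s})=1\ \text{ if } r\geq3 .
\end{equation}
Let $N$ be the least positive integer with $(-1)^N=\ep$ and $b\leq N\beta-1$. Put $s_0=\infty$ if $\ep=1$, and $s_0=b+\beta$ if $\ep=-1$. To list the high and null pairs we use the minimality of $N$ and the bound $s-r\beta<rs/2-2$ for $r\geq2$.

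Suppose $b<N\beta-1$. Then $N\geq2$, because $\Delta_1\geq0$. Up to level $N+1$, the only high or null pairs are the high pair $(N,1)$ and the $(1,s)$ with $s\geq s_0$. Among the latter only $s=s_0$ is null, and $s_0>N-2$.
\begin{itemize}
\item If $s_0>N$, then $\eta_N(\la)=-1$ and there is no null pair up to level $N$.
\item If $s_0\leq N$, then $\eta_{N+1}(\la)=-1$ and there is at most one null pair up to level $N+1$, of level $N-1$ or $N$.
\end{itemize}
By \eqref{low}, both contradict Proposition \ref{sign}.

So $b=N\beta-1$. Up to level $N+3$, the only high or null pairs are the null pair $(N,1)$, the high pair $(N+2,1)$ and the $(1,s)$ with $s\geq s_0$. Now $s_0>N$.
\begin{itemize}
\item If $s_0>N+2$, then $\eta_{N+2}(\la)=-1$.
\item If $s_0\leq N+2$ and $N\geq3$, then $\eta_{N+3}(\la)=-1$.
\end{itemize}
Again both contradict Proposition \ref{sign}, by \eqref{low}.

There remains $N=1$, $\la^2=\la_{1,1}^2$, with $s_0=2\beta-1\leq3$. The values $\beta=3/2$ and $\beta=2$ are of type (Z), with $m'=3$ and $m'=4$. For $\beta<3/2$ we have $\eta_2(\la)=-1$, which contradicts Proposition \ref{sign}.

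Let $3/2<\beta<2$. For odd $r$ and $rs\leq8$, the equation $|r\beta-s|=\beta\pm1$ holds only for $(r,s)=(1,1)$ with the lower sign. Indeed $2\beta\notin\Z$, and $r\beta-1>\beta+1$ for $r=5,7$. So Proposition \ref{sign} applies with $n=8$. The only relevant pair of level $8$ is $(1,8)$, and it is high, so $\eta_8(\la)=-1$. On the other hand $7-\beta$ and $7\beta-1$ both exceed $\beta+1$, so $\eta_7(\la_{1,-1})=1$. This contradiction completes the proof.
\end{proof}

\appendix
\section{The Quantum Toroidal $\mathfrak{gl}_1$ Algebra}
We prove Proposition \ref{tor} (i) and \eqref{PsiE}. These identities make sense on $M(\la)\otimes\cF_a$, and they are unchanged when $E_0$ and $F_0$ are rescaled inversely. So we may take $E_0=a_{-1}$ and $F_0=a_1/(p\kappa_1)$. In the monomial basis, all matrix elements are then rational functions of $q_1,q_2,u$ which are regular in regime (III). It therefore suffices to treat generic complex parameters. Then $M(\la)\cong\cF_\alpha$ by the Kac determinant.

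We use the quantum toroidal algebra $\mathcal E$ in the conventions of \cite[Section 2]{FJMM}, with the names $q_2$ and $q_3$ interchanged. Put $K_n=(1-q_1^n)(1-q_2^n)(1-q_3^n)$ and $g(z,w)=\prod_i(z-q_iw)$. The algebra has generators $\mathsf e_k,\mathsf f_k,\mathsf h_n$ and central elements $C,C^\perp$. Let $\mathsf e(w)=\sum\mathsf e_kw^{-k}$ and
\[
\psi^+(z)=\sum_{k\geq0}\psi^+_kz^{-k}=(C^\perp)^{-1}\exp\Big(\sum_{n>0}K_n\mathsf h_nz^{-n}\Big).
\]
For $C=1$ the defining relations include
\begin{align}
&[\mathsf h_1,\mathsf e_k]=-\mathsf e_{k+1},\qquad[\mathsf h_1,\mathsf f_k]=\mathsf f_{k+1},\label{A1}\\
&K_1[\mathsf e_0,\mathsf f_0]=(C^\perp)^{-1}-C^\perp,\qquad K_1[\mathsf e_k,\mathsf f_l]=\psi^+_{k+l}\quad(k+l>0),\label{A2}\\
&g(z,w)\psi^+(z)\mathsf e(w)+g(w,z)\mathsf e(w)\psi^+(z)=0.\label{A3}
\end{align}
Miki's automorphism \cite{M,BS} provides a second system of generators, with $\mathsf e_0^\perp=\mathsf h_1$, $\mathsf h_{-1}^\perp=\mathsf e_0$ and $\mathsf h_1^\perp=\mathsf f_0$.

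Let $\gamma=q_3^{1/2}$. On the Fock module $\cF(u)$ one has $C=1$, $C^\perp=\gamma$, $[\mathsf h^\perp_n,\mathsf h^\perp_{-n}]=(\gamma^n-\gamma^{-n})/(nK_n)$ and
\[
\mathsf e^\perp(z)=\frac{(1-q_3)u}{K_1}\exp\Big(\sum_{n>0}\frac{K_n\mathsf h^\perp_{-n}z^n}{1-q_3^n}\Big)\exp\Big(\sum_{n>0}\frac{\gamma^nK_n\mathsf h^\perp_nz^{-n}}{1-q_3^n}\Big).
\]
The coproduct makes $\cF(u)\otimes\cF(u^{-1})$ an $\mathcal E$-module with $C=1$ and $C^\perp=q_3$. Write $h'_n$ and $h''_n$ for $\mathsf h_n^\perp$ on the two factors. For $n>0$ the action is
\begin{align*}
&\mathsf h_n^\perp=h_n'+\gamma^{-n}h_n'',\qquad \mathsf h^\perp_{-n}=\gamma^nh'_{-n}+h''_{-n},\\
&\mathsf e^\perp(z)\mapsto\mathsf e^\perp(z/\gamma)\otimes\exp\Big(\sum_{n>0}\gamma^nK_nh''_nz^{-n}\Big)+1\otimes\mathsf e^\perp(z).
\end{align*}
As in \cite{FHSSY}, we split off the total Heisenberg algebra by setting
\begin{align*}
&a_n=-n\kappa_n\mathsf h_n^\perp,&&a_{-n}=np^n\kappa_n\mathsf h^\perp_{-n},\\
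&\alpha_n=-np^{-n}\kappa_n(h_n'-\gamma^nh_n''),&&\alpha_{-n}=np^n\kappa_n(\gamma^{-n}h'_{-n}-h''_{-n}).
\end{align*}
These two families commute with each other and have the commutators used in sections 2 and 4. They identify $\cF(u)\otimes\cF(u^{-1})$ with $\cF_\alpha\otimes\cF_a$. Substitution into \eqref{free} gives
\[
X(z)=(1-q_1)(1-q_2)\,\mathsf e^\perp(z).
\]
Therefore $\ad D=-\ad\mathsf h_1$. By \eqref{A1}, $E_k=p\kappa_1\mathsf e_k$ and $F_k=-p^{-1}\mathsf f_k$ for $k\geq0$. Now \eqref{A2} gives $[F_l,E_k]=\Psi_{k+l}$ and $\Psi(z)=q_3\psi^+(z)$. Finally, \eqref{A3} gives \eqref{PsiE}.

\end{document}
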